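\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Decay of Hartree--Fock--Bogoliubov ground states]{Hartree--Fock--Bogoliubov ground states of neutron stars: Exponential decay and the exact rate for the pair condensate}
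\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every minimizer of the Hartree--Fock--Bogoliubov energy of self-gravitating pseudo-relativistic fermions decays exponentially. For minimizers with pairing, the best available result was the bound $O(R^{-2})$ of Lenzmann and Lewin on the mass outside a ball of radius $R$. Our lower bound on the decay rate is the smaller of two thresholds, one for the emission of a single particle and one for the emission of a bound pair.

For spin $1/2$ we determine the decay rate of the pair wave function exactly, for every minimizer with pairing. It depends on the state only through the chemical potential. For small particle number we also obtain the exact decay rate of the density. It is strictly smaller than the rate predicted by the lowest quasi-particle energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

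This paper concerns the behavior at infinity of minimizers of the Hartree--Fock--Bogoliubov (HFB) energy
\begin{equation}\label{eq:energy}
 \cE(\gamma,\alpha)=\Tr(T\gamma)-\frac12\iint W(x-y)\Big(\rho(x)\rho(y)-|\gamma(x,y)|^2+|\alpha(x,y)|^2\Big)dx\,dy .
\end{equation}
Here $T=\sqrt{p^2+m^2}-m$ with $p=-i\nabla$ and $m>0$, and $W(x)=\kappa/|x|$ with $0<\kappa<4/\pi$. The density matrix $\gamma=\gamma^*$ and the pair wave function $\alpha=-\alpha^T$ are operators on $L^2(\R^3;\C^q)$, $q\ge1$, and $\rho$ is the density of $\gamma$. One minimizes over all pairs of finite kinetic energy with
\[
 0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\overline\gamma\end{pmatrix}\le1,\qquad \Tr\gamma=\lambda .
\]
This is a mean-field model for neutron stars and white dwarfs which allows for Cooper pairs. See \cite{BLS} for HFB theory in general.

Lenzmann and Lewin \cite{LL} proved that minimizers exist for all $\lambda$ below a Chandrasekhar limit. If $\alpha=0$, then $\gamma$ has finite rank and $\rho$ decays exponentially. For spin $1/2$, however, they showed that $\alpha\ne0$ forces infinite rank, so one cannot argue orbital by orbital. In the presence of pairing they obtained $\int_{|x|\ge R}\rho\le CR^{-2}$, and exponential decay remained open. Later work on the model, such as \cite{Nguyen,CGNO}, concerns the critical mass. We know of no improvement of the decay estimate.

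To state what we need from \cite{LL}, write $W\circ A$ for the operator with kernel $W(x-y)A(x,y)$, and set
\[
 U=W*\rho,\qquad X=W\circ\gamma,\qquad \Delta=W\circ\alpha,\qquad h=T-U+X-\mu ,
\]
\[
 \F=\begin{pmatrix}h&-\Delta\\-\Delta^*&-\overline h\end{pmatrix}.
\]
For $\xi\in\R^3$ with $|\xi|<m$ let $T_\xi=\re T(p+i\xi)$. For $0\le k<m$ put $\veps(k)=m-\sqrt{m^2-k^2}$ and
\begin{equation}\label{eq:Sigma}
 \Sigma(k)=\inf_{|\xi|\le k}\inf\spec\big(T_{\xi,x}+T_{\xi,y}-W(x-y)\big),
\end{equation}
where the operator acts on antisymmetric two-particle wave functions. Thus $\Sigma(0)$ is the lowest energy of a pair in the vacuum. Every minimizer has the following properties.
\begin{itemize}
\item[\textbf{P1})] There is a chemical potential $\mu<0$ such that $\Gamma=\id_{(-\infty,0)}(\F)+D$, where $D$ has finite rank and its range lies in $\ker\F$ \cite[Theorem 2]{LL}.
\item[\textbf{P2})] If $\alpha\neq0$, then $2\mu<\Sigma(0)$ \cite[Theorem 2]{LL}. In the notation used there, $\Sigma(0)=2(\beta-m)$.
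\item[\textbf{P3})] If $q=2$, then up to a constant phase in $\alpha$,
\[
 \gamma=\tau\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
 \alpha=\sqrt{\tau(1-\tau)}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
with a real symmetric operator $0\le\tau\le1$ on $L^2(\R^3)$. This is due to Bach, Fr\"ohlich and Jonsson \cite{BFJ}; see \cite[Section 3.2.2]{LL}. In particular, $\alpha\ne0$ whenever $\lambda$ is not an even integer.
\end{itemize}

Nuclear physics offers two predictions for the decay. In the first \cite{DFT,BDP}, one neglects all mean fields far from the center. The occupied component of a quasi-particle of energy $E$ then solves $(T-\mu+E)f=0$, and $f=e^{-\xi\cdot x}$ requires $\veps(|\xi|)=|\mu|+E$. With the lowest quasi-particle energy $E_0=\inf\spec|\F|$, this suggests $\rho\approx e^{-2k_1|x|}$, where
\[
 k_1=\sup\{0\le k<m:\ \veps(k)<|\mu|+E_0\}.
\]
The second prediction is due to Zhang, Matsuo and Meng \cite{ZMM}. Far from the center, $\alpha$ should solve $(T_x+T_y-W-2\mu)\alpha=0$. For $\alpha=e^{-\xi\cdot(x+y)}\varphi(x-y)$ this becomes $(2T_\xi-W)\varphi=2\mu\varphi$, which leads to
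\[
 k_2=\sup\{0\le k<m:\ \Sigma(k)>2\mu\}.
\]
If $\alpha=0$ we set $k_2=m$. The function $\Sigma$ is continuous, so \textbf{P1} and \textbf{P2} give $k_1,k_2>0$. The quantities we want to compare with these thresholds are
\begin{align*}
 k_\rho&=\sup\Big\{k\ge0:\ \int e^{2k|x|}\rho(x)\,dx<\infty\Big\},\\
 k_\alpha&=\sup\Big\{k\ge0:\ \iint e^{2k(|x|+|y|)}|\alpha(x,y)|^2\,dx\,dy<\infty\Big\}.
\end{align*}

\begin{theorem}[Exponential decay]\label{thm:decay}
Let $q\ge1$, $m>0$ and $0<\kappa<4/\pi$. Every minimizer of \eqref{eq:energy} satisfies
\[
 k_\rho\ge\min(k_1,2k_2)>0\qquad\text{and}\qquad k_\alpha\ge k_2 .
\]
\end{theorem}

For spin $1/2$, the physical case, the second bound is always an equality.

\begin{theorem}[Exact decay rate of the pair wave function]\label{thm:exact}
Let $q=2$. Every minimizer with $\alpha\neq0$ satisfies $k_\alpha=k_2$.
\end{theorem}

\begin{remarks}
(i) If $T$ is replaced by $p^2/2m$, the definition of $k_2$ gives $2k_2=\sqrt{4m(\Sigma(0)-2\mu)}$. This is the decay rate of one particle of mass $2m$ whose binding energy is the pair separation energy, as predicted for nuclei in \cite{ZMM}.

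(ii) We do not prove that $k_\rho=k_1$ when $k_1<2k_2$, and we prove no upper bounds on the rates when $q\neq2$.
\end{remarks}

The two theorems together show that the first prediction can fail in this model.

\begin{corollary}[Exact decay rate of the density]\label{cor:density}
Let $q=2$ and $\alpha\ne0$. Then $k_\rho\le2k_2$, with equality if $2k_2\le k_1$. For all sufficiently small $\lambda>0$, every minimizer satisfies $k_\rho=2k_2<k_1$.
\end{corollary}

\begin{proof}
Since $\alpha\alpha^*\le\gamma$ and $2e^{2k(|x|+|y|)}\le e^{4k|x|}+e^{4k|y|}$, we have $k_\rho\le2k_\alpha$. So the first claim follows from the two theorems.

For $\lambda<2$ we have $\alpha\neq0$. Test the pair equation \eqref{eq:pair} below with $\alpha$. By \textbf{P3} and \eqref{eq:schur}, the contributions of $X$ and of $\gamma\Delta+\Delta\overline\gamma$ are nonnegative. Hence $2\mu\ge\Sigma(0)-2\|U\|_\infty$. Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ gives $\|U\|_\infty\le\frac{\kappa\pi}2\Tr(|p|\gamma)$ and
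\[
 0\ge\cE(\gamma,\alpha)\ge\Big(1-\frac{\kappa\pi}4(1+\lambda)\Big)\Tr(|p|\gamma)-m\lambda ,
\]
where the first inequality follows by comparison with spread out trial states. Thus $2\mu\to\Sigma(0)<0$ as $\lambda\to0$. By Lemma \ref{lem:threshold}, $k_2\to0$, while $k_1$ stays away from zero.
\end{proof}

Section \ref{sec:weighted} collects the equations and the bounds on the twisted kinetic energy. Theorem \ref{thm:decay} is proved in Section \ref{sec:decay} by Agmon's method \cite{Agmon}. We estimate the density with a weight in one variable, and the pair wave function with the square root of that weight in both variables. The nonlinear terms then carry only half the weight and can be absorbed. The hyperbolic cosine form of the localization error, and the gain in exponential weight from a nonlocal nonlinearity, are used for a lattice equation in \cite{CHL}. For the linear theory of relativistic bound states see \cite{CMS}.

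Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}. No pointwise maximum principle is available, so we work in the cone of positive operators, as in the Perron--Frobenius arguments of Gross \cite{Gross} and Lieb \cite{Lieb}. Appendix \ref{app:threshold} contains the properties of $\Sigma$ and the construction of a test function. Appendix \ref{app:IMS} contains the two-body localization argument.

\section{Weighted estimates}\label{sec:weighted}

We identify operators with their kernels. The norm $\|\cdot\|_2$ and the product $\la\cdot,\cdot\ra$ are those of $L^2$, or of the Hilbert--Schmidt class. With $\Lambda=T+m$ we put $\|A\|_{1/2}=\|\Lambda^{1/2}A\|_2$. For symmetric or antisymmetric kernels this is equivalent to the norm of $H^{1/2}(\R^6)$. We write $\la x\ra=(1+|x|^2)^{1/2}$. Constants may depend on the minimizer.

\subsection{The mean fields and the equations}
Kato's inequality in the variable $x$, together with its dual, gives
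\begin{equation}\label{eq:kato}
 \|\Lambda^{-1/2}(W\circ A)\|_2\lesssim\|W^{1/2}\circ A\|_2\lesssim\|A\|_{1/2},
\end{equation}
and likewise in the variable $y$. It also shows that $U$ is bounded. Approximating the eigenfunctions of $\gamma$ in $H^{1/2}$ by compactly supported functions shows that $U(x)\to0$ at infinity. Moreover $\|\nabla U\|_2^2=4\pi\kappa\int U\rho<\infty$.

By \eqref{eq:kato}, $X\Lambda^{-1/2}$ and $\Delta\Lambda^{-1/2}$ are Hilbert--Schmidt. Hence $\F$ is self-adjoint on $H^1\oplus H^1$, with essential spectrum $\{z\in\R:|z|\ge|\mu|\}$.

Let $Y$ and $Y'$ be the first and second rows of $\Gamma^{1/2}$. Both are contractions and $YY^*=\gamma$. In particular $\|Y(x,\cdot)\|^2=\rho(x)$ and $\|Y\|_{1/2}<\infty$. Since $\alpha\alpha^*\le\gamma$ and $\gamma^2\le\gamma$, every bounded Lipschitz function $w$ satisfies
\begin{equation}\label{eq:dom}
 \|w\alpha\|_{1/2}\le\|wY\|_{1/2},\qquad \|w\gamma\|_{1/2}\le\|wY\|_{1/2}.
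\end{equation}

\begin{lemma}\label{lem:equations}
In $H^{-1/2}(\R^6)$ we have the pair equation
\begin{equation}\label{eq:pair}
 h\alpha+\alpha\overline h-W\circ\alpha=-\gamma\Delta-\Delta\overline\gamma .
\end{equation}
For every bounded, real Lipschitz function $w$,
\begin{equation}\label{eq:one}
 \re\la w^2Y,TY\ra+(|\mu|+E_0)\|wY\|_2^2\le2\int Uw^2\rho+\|wY\|_{1/2}\|\Lambda^{-1/2}w\Delta\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By \textbf{P1}, $\Gamma$ commutes with $\F$. The upper right entry of this relation is \eqref{eq:pair}. Also $\F\Gamma^{1/2}=-\Gamma^{1/2}|\F|$, and the first row of this identity reads
\[
 hY+Y|\F|=\Delta Y' .
\]
Multiply it on the right by $P_n=\id_{[0,n]}(|\F|)$ and pair with $w^2YP_n$. The second term contributes at least $E_0\|wYP_n\|_2^2$. Since $\|YP_n-Y\|_{1/2}\to0$, we obtain
\[
 \re\la w^2Y,hY\ra+E_0\|wY\|_2^2\le\|wY\|_{1/2}\|\Lambda^{-1/2}w\Delta\|_2 .
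\]
Finally, $|\gamma(x,y)|^2\le\rho(x)\rho(y)$ implies $\|(XY)(x,\cdot)\|\le U(x)\rho(x)^{1/2}$. So the exchange term is bounded in absolute value by the direct term, and \eqref{eq:one} follows.
\end{proof}

\subsection{The twisted kinetic energy}
By \cite[Theorem 7.12]{LiebLoss},
\begin{equation}\label{eq:levy}
 \la f,Tf\ra=\frac12\iint\nu(x-y)|f(x)-f(y)|^2dx\,dy,\qquad \nu(z)=\frac{m^2K_2(m|z|)}{2\pi^2|z|^2}.
\end{equation}
The kernel $\nu$ is positive, of order $|z|^{-4}$ at the origin, and $O(e^{-m|z|})$ at infinity. For a real function $F$ with Lipschitz constant less than $m$, let $R_F$ be the bounded operator with the nonnegative kernel
\[
 \nu(x-y)\big(\cosh(F(x)-F(y))-1\big).
\]
If $F$ is also bounded, then expanding \eqref{eq:levy} gives
\begin{equation}\label{eq:twist}
 \re\la e^{2F}f,Tf\ra=\la e^Ff,(T-R_F)e^Ff\ra .
\end{equation}
For $F(x)=\xi\cdot x$ we write $R_\xi$. Analytic continuation of $T(p)=\int\nu(z)(1-\cos p\cdot z)\,dz$ shows that $T_\xi=T-R_\xi$ and
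\begin{equation}\label{eq:Txi}
\begin{gathered}
 \int\nu(z)(\cosh\xi\cdot z-1)\,dz=\veps(|\xi|),\\
 T_\xi(p)+\veps(|\xi|)=\int\nu(z)\cosh(\xi\cdot z)(1-\cos p\cdot z)\,dz .
\end{gathered}
\end{equation}
The operator $R_\xi$ is norm continuous in $\xi$, so $\Sigma$ is continuous. It is nonincreasing by definition, and two spread out wave packets show that $\Sigma(k)\le-2\veps(k)$.

We use the bounded weights
\[
 F_{k,\delta}(x)=\frac{k\la x\ra}{1+\delta\la x\ra},\qquad 0\le k<m,\quad 0<\delta\le1 .
\]
They satisfy $|\nabla F_{k,\delta}|\le k$ and $|\nabla^2F_{k,\delta}|\lesssim\la x\ra^{-1}$, uniformly in $\delta$.

\begin{lemma}[Thresholds at infinity]\label{lem:infinity}
Let $k<m$, $\eta>0$ and $F=F_{k,\delta}$. There are $C$ and $R$, independent of $\delta$, such that
\begin{equation}\label{eq:RF}
 R_F\le\veps(k)+\eta+C\id_{\{|x|\le R\}},
\end{equation}
and such that, for all antisymmetric $\Psi\in H^{1/2}(\R^6)$,
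\begin{equation}\label{eq:QF}
\begin{split}
 Q_F(\Psi)&:=\la\Psi,((T-R_F)_x+(T-R_F)_y-W)\Psi\ra\\
 &\ge(\Sigma(k)-\eta)\|\Psi\|_2^2-C\|\id_{\{|x|\le R\}}\Psi\|_2^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By the Schur test, $R_F$ is bounded above by multiplication with
\[
 \int\nu(z)\big(\cosh(F(x+z)-F(x))-1\big)dz .
\]
This function is bounded uniformly in $\delta$. As $|x|\to\infty$, its difference from $\veps(|\nabla F(x)|)\le\veps(k)$ tends to zero uniformly in $\delta$, by the bound on $\nabla^2F$ and dominated convergence. This proves \eqref{eq:RF}. The proof of \eqref{eq:QF} is in Appendix \ref{app:IMS}.
\end{proof}

\section{Exponential decay}\label{sec:decay}

All constants in this section are independent of $\delta$.

\subsection{The pair wave function}

\begin{proposition}\label{prop:pair}
Let $\alpha\ne0$, $k<k_2$ and $u=e^{F_{k,\delta}}$. Then
\[
 \|u\alpha u\|_{1/2}\lesssim\|uY\|_{1/2}+\|uY\|_{1/2}^2 .
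\]
\end{proposition}

\begin{proof}
Put $F=F_{k,\delta}$ and $\Psi=u\alpha u$. Test \eqref{eq:pair} with $u^2\alpha u^2$. By \eqref{eq:twist} and antisymmetry,
\begin{equation}\label{eq:tested}
 Q_F(\Psi)-2\mu\|\Psi\|_2^2-2\la\Psi,U_x\Psi\ra\le2|\la\Psi,uX\alpha u\ra|+2|\la\Psi,u\gamma\Delta u\ra| .
\end{equation}
Since $\kappa<4/\pi$, Kato's inequality gives $Q_F(\Psi)\ge c_1\|\Psi\|_{1/2}^2-C\|\Psi\|_2^2$ with $c_1>0$. Take a convex combination of this bound, with a small coefficient, and \eqref{eq:QF}. As $\Sigma(k)>2\mu$ and $U$ vanishes at infinity, the left side of \eqref{eq:tested} is at least
\[
 c_2\|\Psi\|_{1/2}^2-C\|\id_{\{|x|\le R\}}\Psi\|_2^2\ge c_2\|\Psi\|_{1/2}^2-C'\|uY\|_{1/2}^2
\]
for some $c_2>0$ and $R$. In the last step we used that $u(x)\le e^{k\la R\ra}$ for $|x|\le R$, and \eqref{eq:dom}.

On the right side of \eqref{eq:tested}, each of the two factors carries one weight. By \eqref{eq:kato} and \eqref{eq:dom},
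\begin{align*}
 |\la\Psi,uX\alpha u\ra|&\le\|\Psi\|_{1/2}\|\Lambda^{-1/2}uX\|_2\|\alpha u\|_2\lesssim\|\Psi\|_{1/2}\|uY\|_{1/2}^2,\\
 |\la\Psi,u\gamma\Delta u\ra|&\le\|\Psi\|_{1/2}\|u\gamma\|_2\|\Delta u\Lambda^{-1/2}\|_2\lesssim\|\Psi\|_{1/2}\|uY\|_{1/2}^2 .
\end{align*}
These bounds give the claim.
\end{proof}

\subsection{The density}
The quadratic term in Proposition \ref{prop:pair} is controlled by the next lemma.

\begin{lemma}[Absorbing half the weight]\label{lem:absorb}
Let $k<m$, $w=e^{F_{k,\delta}}$ and $u=w^{1/2}$. For every $\eta>0$,
\[
 \|uY\|_{1/2}^2\le\eta\|wY\|_{1/2}+C_\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:twist} and the boundedness of $R_{F_{k/2,\delta}}$,
\[
 \|uY\|_{1/2}^2\le\re\la wY,(T+C)Y\ra .
\]
Write $Y=Y_1+Y_2$, where $Y_1$ has finite rank and range in $C_c^\infty$, and $\|Y_2\|_{1/2}$ is as small as we wish. The contribution of $Y_2$ is then at most $\eta\|wY\|_{1/2}$. The functions in the range of $(T+C)Y_1$ are $O(e^{-m|x|})$, by \eqref{eq:levy}. So the contribution of $Y_1$ is at most $\|Y\|_2\|w(T+C)Y_1\|_2\le C_\eta$.
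\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $k<\min(k_1,2k_2)$, $w=e^{F_{k,\delta}}$ and $u=w^{1/2}=e^{F_{k/2,\delta}}$. The quantity $A=\|wY\|_{1/2}$ is finite, because $w$ is bounded and Lipschitz. Insert \eqref{eq:twist} and \eqref{eq:RF} into \eqref{eq:one}. Since $\veps(k)<|\mu|+E_0$ and $U$ vanishes at infinity, we get $c_1A^2\le C+A\|\Lambda^{-1/2}w\Delta\|_2$ with $c_1>0$. Hence
\begin{equation}\label{eq:A}
 A\le C+C\|\Lambda^{-1/2}w\Delta\|_2 .
\end{equation}
If $\alpha=0$, this already bounds $A$.

Otherwise, split the kernel of $w\Delta$ at $|x-y|=L$. For $|x-y|>L$ we use $W\le\kappa/L$ and \eqref{eq:dom}. For $|x-y|\le L$ we use $w(x)\le e^{kL/2}u(x)u(y)$ and both inequalities in \eqref{eq:kato}. The result is
\[
 \|\Lambda^{-1/2}w\Delta\|_2\le\frac CLA+Ce^{kL/2}\|u\alpha u\|_{1/2} .
\]
Fix $L$ so large that the first term is absorbed in \eqref{eq:A}. Proposition \ref{prop:pair} applies with $k/2<k_2$. Together with Lemma \ref{lem:absorb} it gives
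\[
 A\le C+C\|uY\|_{1/2}^2\le C\eta A+C_\eta'.
\]
For small $\eta$ we conclude that $A$ is bounded uniformly in $\delta$. Letting $\delta\to0$ gives $\int e^{2k|x|}\rho<\infty$, by monotone convergence.

Now let $\alpha\neq0$ and $k<k_2$. Then $\veps(k)\le-\Sigma(k)/2<|\mu|$, so $k<\min(k_1,2k_2)$. By the first part, $\|e^{F_{k,\delta}}Y\|_{1/2}$ is bounded uniformly in $\delta$. Proposition \ref{prop:pair} and monotone convergence give $k_\alpha\ge k$.
\end{proof}

\section{The exact decay rate for spin $1/2$}\label{sec:exact}

In this section $q=2$ and $\alpha\ne0$. We set
\[
 s=\sqrt\tau,\qquad c=\sqrt{1-\tau},\qquad a=sc,\qquad d=W\circ a .
\]
By \textbf{P3}, $h$ and $X=W\circ\tau$ may be regarded as real operators on $L^2(\R^3)$. Inequalities between kernels are always meant in the sense of operators. For real $g$ we write $g\otimes g$ for the kernel $g(x)g(y)$.

If $v\ge0$ has its kernel in $H^{1/2}(\R^6)$ and $g\in H^{1/2}$, the Fourier representation of $W$ gives
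\begin{equation}\label{eq:schur}
 \la g,(W\circ v)g\ra=\frac{\kappa}{2\pi^2}\int\|v^{1/2}(e^{-i\zeta\cdot x}g)\|_2^2\,\frac{d\zeta}{|\zeta|^2}\ge0 .
\end{equation}

\subsection{A positivity preserving equation}
Conjugate the second component with the spin matrix in \textbf{P3}. This turns $\F$ and $\Gamma$ into two copies of
\[
 \F_0=\begin{pmatrix}h&-d\\-d&-h\end{pmatrix}\quad\text{and}\quad JJ^*,\qquad\text{where } J=\begin{pmatrix}s\\c\end{pmatrix}.
\]
The map $J$ is an isometry. By \textbf{P1}, its range reduces $\F_0$, and $\F_0\le0$ there. Thus $E=-J^*\F_0J$ is a nonnegative self-adjoint operator with $\F_0J=-JE$.

The operators $s$ and $1-c=s(1+c)^{-1}s$ map $L^2$ boundedly into $H^{1/2}$. So $s$ and $c$ are bounded on $H^{\pm1/2}$, and the form domain of $E$ is $H^{1/2}$. As maps from $H^{1/2}$ to $H^{-1/2}$, we have
\begin{equation}\label{eq:BdG}
 hs+sE=dc,\qquad cE=hc+ds .
\end{equation}
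Multiplying these identities on the left by $c$ and by $s$ gives $aE=cdc-chs=shc+sds$. Add the first expression to the adjoint of the second. Separately, multiply \eqref{eq:BdG} on the right by $s$ and by $c$, and subtract. This yields
\begin{equation}\label{eq:lyap}
 Ea+aE=cdc+sds,\qquad h=cEc-sEs .
\end{equation}
Differentiating $\la g_t,ag_t\ra$ with $g_t=e^{-tE}g$, we get for all $g\in L^2$
\begin{equation}\label{eq:duhamel}
 \la g,ag\ra=\la g_t,ag_t\ra+\int_0^t\big(\la cg_r,d\,cg_r\ra+\la sg_r,d\,sg_r\ra\big)\,dr .
\end{equation}
In particular, $e^{-tE}ae^{-tE}\le a$.

\begin{lemma}[Strict positivity]\label{lem:strict}
The operator $a$ is injective, $c$ is invertible on $L^2$ and on $H^{1/2}$, and $\inf\spec E>0$.
\end{lemma}

\begin{proof}
Let $S$ be the set of points $x$ with $a(x,\cdot)\neq0$, and let $P=\id_{S^c}$. Then the range of $P$ lies in $\ker a$. By \eqref{eq:schur}, $\la f,df\ra=0$ implies that $f\varphi$ has vanishing Fourier transform for every eigenfunction $\varphi$ of $a$ with nonzero eigenvalue. Hence it implies $f=0$ on $S$.

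Let $g\in\ker a$. All terms in \eqref{eq:duhamel} vanish. So $g_t\in\ker a$, and $cg_r$ and $sg_r$ vanish on $S$ for $r>0$, hence also for $r=0$. Since $\ker a=\ker s\oplus\ker c$, we have $g=cg+sg$. Therefore $P$ is the projection onto $\ker a$, and it commutes with $\tau$ and with $e^{-tE}$.

It follows that $P$ preserves $H^{1/2}$. By \eqref{eq:lyap}, $\la Pf,h(1-P)f\ra=0$ for $f\in H^{1/2}$. The potential $U$ does not contribute to this expression. Neither does $X$, because $\tau(x,y)=0$ on $S^c\times S$. For strictly positive $f$ we obtain from \eqref{eq:levy}
\[
 \int_{S^c}\int_S\nu(x-y)f(x)f(y)\,dx\,dy=0 .
\]
As $a\neq0$, the set $S^c$ has measure zero, and $a$ is injective.

So $c$ is injective too. Since $1-c$ is compact, $c$ is invertible, and $c^{-1}=1+(1-c)c^{-1}$ is bounded on $H^{1/2}$. If $Eg=0$, then \eqref{eq:lyap} gives $\la cg,d\,cg\ra=0$, so $g=0$. The essential spectrum of $E$ lies in $[|\mu|,\infty)$, which proves the last claim.
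\end{proof}

Let $\cV$ be the space of real symmetric kernels in $H^{1/2}(\R^6)$. By Lemma \ref{lem:strict}, the inner product $(v,v')=2\la E^{1/2}v,E^{1/2}v'\ra$ defines an equivalent norm $\|\cdot\|_\cV$ on it. Define a bounded nonnegative self-adjoint operator $\cK$ on $\cV$ by
\begin{equation}\label{eq:K}
 (\cK v,v')=\iint W(x-y)\,(cvc)(x,y)\,(cv'c)(x,y)\,dx\,dy .
\end{equation}

\begin{lemma}[Iteration]\label{lem:iteration}
There is a dense set $\mathcal D$ of real functions in $H^{1/2}$ with the following property. For $g\in\mathcal D$, the kernels $v_j=\cK^j(g\otimes g)$ satisfy
\[
 0\le v_j\le C_g\,a\quad\text{and}\quad\|v_j\|_\cV\le C\|g\|_{1/2}^2\qquad\text{for all } j\ge0,
\]
where $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
For $v\in\cV$ and real $g$ we have $\la g,vg\ra=\int_0^\infty(v,g_t\otimes g_t)\,dt$. So $v\ge0$ as soon as $(v,f\otimes f)\ge0$ for all real $f\in H^{1/2}$. By \eqref{eq:schur}, $\cK$ therefore preserves positivity. Moreover, $a-cac=\tau a\ge0$, and \eqref{eq:lyap} gives
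\[
 (a-\cK a,f\otimes f)=\la cf,(W\circ(\tau a))cf\ra+\la sf,d\,sf\ra\ge0 .
\]
Hence $\cK a\le a$.

Let $\mathcal D$ consist of the functions $g=e^{-E}f$, where $f$ is a real finite linear combination of eigenfunctions of $a$. This set is dense, since $a$ is injective and $e^{-E}:L^2\to H^{1/2}$ is bounded with dense range. For such $g$ we have $g\otimes g\le C_ge^{-E}ae^{-E}\le C_ga$. Thus $0\le v_j\le C_ga$ for all $j$.

It follows that $(\cK^{j+1}v_0,v_0)=\la cg,(W\circ(cv_jc))cg\ra$ is bounded in $j$. So the spectral measure of $\cK$ in the vector $v_0$ is supported in $[0,1]$, and $\|v_j\|_\cV\le\|v_0\|_\cV\lesssim\|g\|_{1/2}^2$.
\end{proof}

\subsection{Excluding faster decay}
Suppose that $\|waw\|_2<\infty$ for $w=e^{k|x|}$. Since $s=ac^{-1}$, we then also have
\begin{equation}\label{eq:ws}
 \|wa\|_2+\|ws\|_2+\|w\tau\|_2<\infty .
\end{equation}

\begin{proposition}\label{prop:below-m}
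If $k_2<k<m$ and $w=e^{k|x|}$, then $\|waw\|_2=\infty$.
\end{proposition}

\begin{proof}
Assume the contrary, and fix $\xi$ with $k_2<|\xi|<k$. By Lemma \ref{lem:threshold}, $\Sigma(|\xi|)<2\mu$. Lemma \ref{lem:test} provides $\theta<1$ and a real even $\varphi\in C_c^\infty$ such that $\psi=\varphi*\varphi$ and $G=\widehat{W\psi}$ satisfy
\begin{equation}\label{eq:sub}
 (2T_\xi-2\mu)\hat\psi\le\theta G,\qquad \la p\ra^{-2}\lesssim G\lesssim\la p\ra^{-2}.
\end{equation}
Here $\hat\psi(p)=\int\psi(x)e^{-ip\cdot x}dx$. Take $g\in\mathcal D$ and $v_j$ as in Lemma \ref{lem:iteration}, and put $z_j=cv_jc$. Constants without a subscript $g$ do not depend on $g$ or $j$.

\emph{Step 1: Testing the iteration.}
For $b\in\R^3$ let $f=f_b=e^{\xi\cdot x}\varphi(x-b)$. Use \eqref{eq:K} with $v=v_j$ and $v'=cf\otimes cf$. Since $Ec=ch+sd$ by \eqref{eq:BdG},
\[
 2\la f,z_{j+1}hf\ra+2\la cf,v_{j+1}s\,df\ra=\la f-\tau f,(W\circ z_j)(f-\tau f)\ra .
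\]
The operators $v_{j+1}$, $z_{j+1}$ and $W\circ z_j$ are nonnegative, so the Cauchy--Schwarz inequality applies to their quadratic forms. We use it on the terms containing $U$, $X$, $d$ and $\tau$. With \eqref{eq:kato} and Lemma \ref{lem:iteration}, we obtain for $0<\eta<1$
\begin{equation}\label{eq:step1}
\begin{split}
 (1-\eta)\la f,(W\circ z_j)f\ra\le{}&2\la f,z_{j+1}(T-\mu)f\ra+3\eta\la f,z_{j+1}f\ra\\
 &+\eta^{-1}\la Uf,z_{j+1}Uf\ra\\
 &+C\eta^{-1}\|g\|_{1/2}^2\big(\|Xf\|_2^2+\|df\|_2^2+\|\tau f\|_{1/2}^2\big).
\end{split}
\end{equation}

\emph{Step 2: Integration over $b$.}
The last bracket in \eqref{eq:step1} is integrable in $b$. Indeed, by \eqref{eq:ws},
\[
 \int\|\tau f_b\|_{1/2}^2\,db\lesssim\int\|sf_b\|_2^2\,db\le\|\varphi\|_1^2\|se^{\xi\cdot x}\|_2^2<\infty .
\]
For $A=a$ or $A=\tau$, the Cauchy--Schwarz inequality gives
\[
 |(W\circ A)f_b(x)|^2\lesssim\int A(x,y)^2e^{2\xi\cdot y}|\varphi(y-b)|\,dy ,
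\]
because $|\varphi|*|\cdot|^{-2}$ is bounded. The right side is integrable in $(x,b)$, again by \eqref{eq:ws}.

For the other terms let $Z_j=e^{\xi\cdot x}z_je^{\xi\cdot x}\ge0$. We have $0\le z_j\le C_g\,cac\le C_ga$, and hence $\|wz_jw\|_2\le C_g\|waw\|_2$. As $|\xi|<k$, the kernel of $Z_j$ is integrable. Its momentum density
\[
 n_j(p)=(2\pi)^{-3}\iint e^{-ip\cdot(x-y)}Z_j(x,y)\,dx\,dy
\]
is even and nonnegative. By Plancherel's theorem, $\|n_j\|_2\lesssim\|wz_jw\|_2$. Consequently
\[
 N_j=\int G(p)n_j(p)\,dp
\]
is bounded in $j$, for each fixed $g$. Using $Te^{\xi\cdot x}=e^{\xi\cdot x}T(p-i\xi)$ and Fubini's theorem, we find
\begin{align*}
 \int\la f_b,(W\circ z_j)f_b\ra\,db&=N_j,\\
 \int\la f_b,z_jf_b\ra\,db&=\int\hat\psi\,n_j\le CN_j,\\
 2\int\la f_b,z_j(T-\mu)f_b\ra\,db&=\int(2T_\xi-2\mu)\hat\psi\,n_j\le\theta N_j .
\end{align*}
The two inequalities follow from \eqref{eq:sub}.

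It remains to treat $U$. The operator $\la p\ra U\hat\varphi(p)$ is compact, since $\nabla U\in L^2$ and $U$ is bounded and vanishes at infinity. Approximate it in norm by an operator of finite rank with range in $\la p\ra C_c^\infty$. This gives finitely many $\chi_i\in C_c^\infty$, depending on $\eta$, with
\[
 U\hat\psi(p)U\le\eta^2\la p\ra^{-2}+\sum_i|\chi_i\ra\la\chi_i| .
\]
Therefore
\[
 \int\la Uf_b,z_jUf_b\ra\,db=\Tr\big(Z_j^{1/2}U\hat\psi(p)UZ_j^{1/2}\big)\le C\eta^2N_j+C_\eta\|g\|_{1/2}^2 .
\]

\emph{Step 3: Conclusion.}
Integrating \eqref{eq:step1} over $b$ now gives
\[
 (1-\eta)N_j\le(\theta+C\eta)N_{j+1}+C_\eta'\|g\|_{1/2}^2 .
\]
Fix $\eta$ with $\theta+C\eta<1-\eta$. We iterate this inequality. Since $N_j$ is bounded in $j$, we get $N_0\le C\|g\|_{1/2}^2$, and this constant does not involve $C_g$. By \eqref{eq:sub},
\[
 \|\la p\ra^{-1}e^{\xi\cdot x}cg\|_2\le C\|g\|_{1/2}\qquad\text{for all } g\in\mathcal D .
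\]
The set $\mathcal D$ is dense and $c$ is invertible on $H^{1/2}$. By weak lower semicontinuity,
\[
 \|\la p\ra^{-1}e^{\xi\cdot x}f\|_2\le C\|f\|_{1/2}\qquad\text{for all real } f\in C_c^\infty .
\]
Translating $f$ in the direction $\xi\ne0$ gives a contradiction.
\end{proof}

The case $k_2=m$ is covered by the branch points of the symbol of $T$.

\begin{proposition}\label{prop:above-m}
If $k>m$ and $w=e^{k|x|}$, then $\|waw\|_2=\infty$.
\end{proposition}

\begin{proof}
Assume the contrary and fix $m<k'<k$. For $g\in C_c^\infty$ put $f=ag$. By \eqref{eq:pair},
\[
 \Lambda f=(m+\mu+U-X)f-ahg+dg-\tau dg-d\tau g .
\]
Every term on the right lies in $L^1(e^{k'|x|}dx)$. For the terms $(m+\mu+U)f$, $ahg$ and $\tau dg$ this is immediate from \eqref{eq:ws}. The others have the form $(W\circ A)\chi$ with $A\in\{a,\tau\}$ and $\chi\in L^2$. For these,
\[
 \int e^{k'|x|}|(W\circ A)\chi|\,dx\le\kappa\|wA\|_2\Big(\iint\frac{e^{-2(k-k')|x|}}{|x-y|^2}|\chi(y)|^2\,dx\,dy\Big)^{1/2}<\infty .
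\]
So $\hat f$ and $\widehat{\Lambda f}$ are holomorphic for $|\operatorname{Im}p|<k'$, and $(\widehat{\Lambda f})^2=(p^2+m^2)\hat f^2$ there.

Fix a small $p'\in\R^2$ and consider this identity on the complex line $p=(\zeta,p')$. At $\zeta=i(m^2+|p'|^2)^{1/2}$ the factor $p^2+m^2$ has a simple zero, while squares vanish to even order. Hence $\hat f(\cdot,p')\equiv0$, and $f=0$ by analyticity. Since $g$ was arbitrary, $a=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Theorem \ref{thm:decay} gives $k_\alpha\ge k_2$. The reverse inequality follows from Proposition \ref{prop:below-m} if $k_2<m$, and from Proposition \ref{prop:above-m} if $k_2=m$.
\end{proof}

\appendix

\section{The pair threshold}\label{app:threshold}

\begin{lemma}\label{lem:threshold}
Let $q\ge2$ and $|\xi|=k<m$. Then
\begin{equation}\label{eq:reduced}
 \Sigma(k)=\inf\spec(2T_\xi-W)\quad\text{on } L^2(\R^3).
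\end{equation}
The function $\Sigma$ is concave and strictly decreasing, and $\Sigma(k)<-2\veps(k)$.
\end{lemma}

\begin{proof}
Call the right side of \eqref{eq:reduced} $e(k)$. By \eqref{eq:Txi}, the form of $T_\xi+\veps(k)$ is that of \eqref{eq:levy} with the positive even kernel $\nu(z)\cosh(\xi\cdot z)$. It does not increase if a vector-valued function is replaced by its pointwise norm. So $e(k)$ may be computed with even nonnegative functions $\varphi$.

For such $\varphi$, the quantity
\[
 \la\varphi,R_\xi\varphi\ra=\int\nu(z)(\cosh\xi\cdot z-1)\la\varphi,\varphi(\cdot+z)\ra\,dz
\]
is even and convex in $\xi$. Hence $e$ is concave and nonincreasing. A normalized minimizing sequence for $e(0)$ is bounded in $H^{1/2}$, so it satisfies $\la\varphi,\varphi(\cdot+z)\ra\ge1-C|z|$. This shows $e(k)<e(0)$ for $k>0$. By concavity, $e$ is strictly decreasing. Since $T_\xi+\veps(k)\lesssim p^2$, a dilation of any fixed function gives $e(k)<-2\veps(k)$.

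For a two-particle function $\Psi$ put $\varphi(r)=(\int|\Psi(r+y,y)|^2dy)^{1/2}$. By the triangle inequality, the expectations of $T_{\xi,x}$ and of $T_{\xi,y}$ in $\Psi$ are both at least $\la\varphi,T_\xi\varphi\ra$. Hence $\Sigma(k)\ge e(k)$. For the converse, take $\varphi$ even, multiply $\varphi(x-y)\chi((x+y)/R)$ by an antisymmetric spin state, and let $R\to\infty$.
\end{proof}

\begin{lemma}[A test function]\label{lem:test}
Let $q\geq2$, $|\xi|<m$ and $\Sigma(|\xi|)<2\mu$. Then there are $\theta<1$ and a real even $\varphi\in C_c^\infty(\R^3)$ for which \eqref{eq:sub} holds.
\end{lemma}

\begin{proof}
In momentum space, $W$ acts as convolution $\mathcal W$ with $\kappa/(2\pi^2|p|^2)$. By Lemma \ref{lem:threshold} we can choose $b$ with
\[
 \Sigma(|\xi|)<b<\min\big(2\mu,-2\veps(|\xi|)\big).
\]
Then $2T_\xi-b>0$. Also, the form of $2T_\xi-b-W$ is negative on some function with compactly supported Fourier transform. Choose an even $\chi\in C_c^\infty$ with $0\le\chi\le1$ which equals $1$ on that support, and set $M=\chi^2/(2T_\xi-b)$.

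The operator $M^{1/2}\mathcal WM^{1/2}$ is compact and has a nonnegative kernel. Its largest eigenvalue $1/\theta_0$ exceeds $1$ and has an even nonnegative eigenfunction. Multiplying this eigenfunction by $M^{1/2}$, we obtain an even, compactly supported $\omega\ge0$, $\omega\neq0$, with $\omega=\theta_0M\mathcal W\omega$. This equation shows successively that $\omega\in L^6$ and that $\omega$ is continuous. Thus
\[
 (2T_\xi-2\mu)\omega\le\theta_0\mathcal W\omega,\qquad\la p\ra^{-2}\lesssim\mathcal W\omega\lesssim\la p\ra^{-2}.
\]
By approximating $\sqrt\omega$, we find a real even $\varphi\in C_c^\infty$ for which $\sup_p\la p\ra^4|\hat\varphi^2-\omega|$ is as small as we wish. Since $\mathcal W\la\cdot\ra^{-4}\lesssim\la p\ra^{-2}$ and $|T_\xi|\lesssim\la p\ra$, the inequalities persist for $\hat\psi=\hat\varphi^2$, with any fixed $\theta\in(\theta_0,1)$.
\end{proof}

\section{Localization of the twisted two-body operator}\label{app:IMS}

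We prove \eqref{eq:QF}. Up to a bounded multiplication operator, the form of $T-R_F$ is that of \eqref{eq:levy} with the kernel
\[
 \nu(x-x')\cosh(F(x)-F(x'))\le\nu(x-x')e^{k|x-x'|}.
\]
The right side has a finite second moment.

Choose smooth even functions $j_1,j_2$ with $j_1^2+j_2^2=1$, such that $j_1=1$ on $\{|x|\le1\}$ and $j_1=0$ on $\{|x|\geq2\}$. Choose a real smooth $\chi$ supported in the unit ball with $\|\chi\|_2=1$. For $\ell\ge1$ and $b\in\R^3$ put
\[
 \Theta=j_2\Big(\frac{x-y}\ell\Big),\qquad
 \Theta_b=\ell^{-3/2}j_1\Big(\frac{x-y}\ell\Big)\chi\Big(\frac{x+y-2b}{2\ell}\Big).
\]
These functions are symmetric in $(x,y)$, so they preserve antisymmetry. They satisfy $\Theta^2+\int\Theta_b^2\,db=1$. When $x$ or $y$ is shifted by $z$, their squared increments add up to at most $C|z|^2/\ell^2$. Expanding the squares, as in the localization formula of \cite{LiebYau}, gives
\[
 Q_F(\Psi)\ge Q_F(\Theta\Psi)+\int Q_F(\Theta_b\Psi)\,db-C\ell^{-2}\|\Psi\|_2^2 .
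\]

On the support of $\Theta$ we have $W\le\kappa/\ell$. By \eqref{eq:RF} and $\Sigma(k)\le-2\veps(k)$,
\[
 Q_F(\Theta\Psi)\ge\Big(\Sigma(k)-\frac\eta2-\frac\kappa\ell\Big)\|\Theta\Psi\|_2^2-C\|\id_{\{|x|\le R_1\}}\Psi\|_2^2
\]
for some $R_1$.

On the support of $\Theta_b$, both $x$ and $y$ lie within distance $2\ell$ of $b$. If $|b|\ge4\ell$, then any two points $x,x'$ of this ball satisfy
\[
 |F(x)-F(x')-\nabla F(b)\cdot(x-x')|\le C\ell|x-x'|/|b| .
\]
By the Schur test, replacing $R_F$ by $R_{\nabla F(b)}$ on this ball causes an error of norm at most $C\ell/|b|$. As $|\nabla F(b)|\le k$, the definition \eqref{eq:Sigma} gives
\[
 Q_F(\Theta_b\Psi)\ge\big(\Sigma(k)-C\ell/|b|\big)\|\Theta_b\Psi\|_2^2 .
\]
For every $b$, Kato's inequality gives $Q_F(\Theta_b\Psi)\ge-C\|\Theta_b\Psi\|_2^2$.

First choose $\ell$ large, and then $R_2\ge4\ell$ with $\ell/R_2$ small. Use the last bound for $|b|\le R_2$ and the preceding one for $|b|>R_2$. This proves \eqref{eq:QF} with $R=\max(R_1,R_2+2\ell)$. None of the choices depends on $\delta$. \qed

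\end{document}
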